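\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\w}{\omega}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{\upharpoonright}

\title[Solvable groups of uncountable cofinality]{On solvable groups which are not covered by countable chains of proper subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 20F16, 20E15; Secondary: 03E75, 20E08, 22D05.}
\keywords{Solvable group, uncountable cofinality, property (FA), strongly bounded set, wreath product, injective module.}

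\begin{document}

\begin{abstract}
We prove that some uncountable solvable groups are not unions of countable chains of proper subgroups. This settles a problem recorded by Y.~Cornulier in 2006. Every solvable group of derived length $d$ embeds into $(i)$ such a group of derived length at most $d+2$; and $(ii)$ a solvable group with Serre's property (FA) of derived length at most $d+3$. Both bounds are sharp, and there are locally compact examples. The cardinalities of uncountable solvable groups of uncountable cofinality are exactly the uncountable $\kappa$ with $\cf([\kappa]^\w)=\kappa$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Serre \cite[I.6.1, Theorem~15]{Se80}, a group has property (FA), i.e., each of its actions on a tree has a fixed point, if and only if it is not a nontrivial amalgam, it does not map onto $\Z$, and it is not the union of an increasing sequence of proper subgroups. For countable groups the last condition just means finite generation. Koppelberg and Tits \cite{KT74} showed that it also holds for infinite powers of finite perfect groups. Further uncountable examples include the $\w_1$-existentially closed groups \cite{Sa75} and the infinite symmetric groups \cite{MN90}.

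\begin{definition}
A group $G$ has \emph{uncountable cofinality} if there is no increasing sequence $\la G_n:n\in\w\ra$ of proper subgroups with union $G$. If $G$ is not finitely generated, then $\cf(G)$ stands for the least length of an increasing chain of proper subgroups with union $G$.
\end{definition}

A \emph{length function} on $G$ is a map $\ell:G\to[0,\infty)$ such that $\ell(1)=0$, $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\le\ell(g)+\ell(h)$. A set $B\subset G$ is \emph{strongly bounded in $G$} if every length function on $G$ is bounded on $B$. If $G$ is the union of an increasing sequence of subgroups $G_n$, then $g\mapsto\min\{n:g\in G_n\}$ is a length function, so every strongly bounded set lies in some $G_n$.

All the uncountable examples above are strongly bounded in themselves \cite{Be06,Co06}, whereas an infinite solvable group never is. In this connection Cornulier \cite[Remark~2.10]{Co06} recorded the problem of whether an uncountable solvable group can have uncountable cofinality. We know of no earlier solution. Our two main theorems answer the question affirmatively and determine the possible derived lengths and cardinalities.

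\begin{theorem}\label{main}
Let $d\ge1$.
\begin{itemize}
\item[$(1)$] Every solvable group of derived length $d$ embeds into an uncountable solvable group $G$ of derived length at most $d+2$ such that each countable subset of $G$ lies in a $3$-generated subgroup. In particular, $G$ has uncountable cofinality.
\item[$(2)$] Every solvable group of derived length $d$ embeds into an uncountable solvable group of derived length at most $d+3$ with property \textup{(FA)}.
\item[$(3)$] There is a solvable group $H$ of derived length $d$ such that a solvable group containing $H$ has derived length at least $d+2$ if it has uncountable cofinality, and at least $d+3$ if it has property \textup{(FA)}.
\end{itemize}
\end{theorem}

As usual, $\cf([\kappa]^\w)$ is the least size of a family of countable subsets of $\kappa$ which is \emph{cofinal}, in the sense that every countable subset of $\kappa$ is contained in one of its members. For uncountable $\kappa$ one has $\cf([\kappa]^\w)\ge\kappa$ and $\kappa^\w=\cf([\kappa]^\w)\cdot2^\w$. Moreover, $\cf([\w_n]^\w)=\w_n$ for $1\le n<\w$.

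\begin{theorem}\label{card}
For an uncountable cardinal $\kappa$ the following are equivalent:
\begin{itemize}
\item[$(1)$] Some solvable group of cardinality $\kappa$ has uncountable cofinality.
\item[$(2)$] For every nontrivial solvable group of cardinality at most $\kappa$, the overgroups in Theorem~\ref{main}$(1)$ and $(2)$ can be chosen of cardinality $\kappa$.
\item[$(3)$] $\cf([\kappa]^\w)=\kappa$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor_card}
There are solvable groups of uncountable cofinality of each cardinality $\w_n$, $1\le n<\w$. For $\kappa\ge2^\w$ there is one of cardinality $\kappa$ if and only if $\kappa^\w=\kappa$.
\end{corollary}

Corson and Shelah \cite[Theorem~A]{CS20} constructed in ZFC a strongly bounded group of cardinality $\aleph_{\w+1}$. Solvable groups behave differently. By Corollary~\ref{cor_card}, a solvable group of this size and of uncountable cofinality exists under GCH. None exists if $\aleph_\w$ is a strong limit and $2^{\aleph_\w}=\aleph_{\w+2}$, which is consistent relative to a supercompact cardinal \cite{Ma77}.

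The construction behind Theorem~\ref{main} also yields explicit topological examples. We stress that the subgroups in a chain need not be closed, and that actions on trees need not be continuous.

\begin{theorem}\label{top}
Every Polish solvable group of derived length $d$ is a closed subgroup of a Polish solvable group of uncountable cofinality and derived length at most $d+2$. Among the uncountable, second countable, compactly generated locally compact groups there is one of derived length $3$ with uncountable cofinality, and one of derived length $4$ with property \textup{(FA)}.
\end{theorem}

The numbers $3$ and $4$ are the least possible for groups which are not finitely generated, see Corollary~\ref{low}. It is consistent that $\cf(\Sym(\w))>\w_1$ \cite{ST94}. For solvable groups, however, $\w$ is the only regular length of a chain which can be missing below the cardinality of the group.

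\begin{theorem}\label{spec}
Let $G$ be a solvable group and $\kappa\le|G|$ a regular uncountable cardinal. Then $G$ is the union of a strictly increasing chain of subgroups of length $\kappa$.
\end{theorem}

\begin{corollary}
The values of $\cf(G)$ on solvable groups $G$ which are not finitely generated are exactly $\w$ and $\w_1$.
\end{corollary}

Theorem~\ref{main}(1) is an uncountable counterpart of the theorem of B.~H.~Neumann and H.~Neumann \cite{NN59} that a countable solvable group of derived length $d$ embeds into a $2$-generated one of derived length at most $d+2$. From their proof we borrow the device of recovering elements of an unrestricted wreath product as commutators with shifts. Iterating their embedding gives no bound on the derived length. We avoid iteration by means of an irrational rotation, which allows one fixed metabelian group to decode all the sequences that we need. We do not know whether ``$3$-generated'' can be improved to ``$2$-generated'' in Theorem~\ref{main}(1).

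The other closely related work concerns modules. Modules which are not unions of countable chains of proper submodules are called \emph{dually slender}. Over Noetherian rings they are finitely generated \cite{Re69}, but over many other rings they need not be \cite{EGT97}. Hartley \cite{Ha77} constructed uncountable Artinian modules over group algebras of countable metabelian groups, and from them uncountable solvable groups with the minimal condition on normal subgroups. Those groups are locally finite, and hence have countable cofinality by Corollary~\ref{low}.

Finally, we consider strongly bounded subgroups of powers of a finite group $F$. Cornulier \cite[Theorem~4.13]{Co06} proved that $K^I$ is strongly bounded in $F^I$ whenever $K$ lies in the last term of the lower central series of $F$. He conjectured the converse for infinite $I$, noting that $K\subset F'$ is necessary \cite[Question~4.14]{Co06}. The next theorem, proved in the Appendix, shows that every nonabelian finite nilpotent group is a counterexample.

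\begin{theorem}\label{power}
Let $K$ be a subgroup of a finite group $F$, and let $I$ be an infinite set. Then $K^I$ is strongly bounded in $F^I$ if and only if $K\subset F'$.
\end{theorem}

We work in ZFC. We write $[g,h]=ghg^{-1}h^{-1}$, and $G',G'',\dots,G^{(i)},\dots$ for the terms of the derived series. Modules are unital left modules. Statements from \cite{Co06} are numbered as in its arXiv version.

\section{Proofs}

The existence statements will follow from Propositions~\ref{bounded}, \ref{small} and \ref{fa}, which all concern one wreath product. The restrictions will follow from Proposition~\ref{family}. We start by describing the wreath product.

Let $\T=\mathbb R/\Z$. Fix $\theta\in\T$ of infinite order, and let $\Lambda=\Z\theta$, a dense subgroup of $\T$. Let $D\subset\T$ be the open arc $(-\frac14,\frac14)$. Define two permutations of the countable set $X=\Lambda\times\Z$ by
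$$
t(x,n)=(x+\theta,n),\qquad
s(x,n)=\begin{cases}(x,n+1)&\text{if }x\in D,\\ (x,n)&\text{if }x\notin D,\end{cases}
$$
and let $Q=\la s,t\ra\subset\Sym(X)$. For $a=m\theta\in\Lambda$ put $s_a=t^mst^{-m}$. This permutation adds $1$ to the second coordinate of $(x,n)$ if $x\in D+a$, and fixes $(x,n)$ otherwise. Hence the $s_a$ generate an abelian normal subgroup of $Q$ with cyclic quotient, and $Q$ is metabelian.

\begin{definition}
For a group $H$ let $N=H^X$ be the full Cartesian power, and let $W(H)=N\rtimes Q$, where $qfq^{-1}=f\circ q^{-1}$ for $q\in Q$ and $f\in N$. We identify $H$ with the subgroup of those $f\in N$ which equal $1$ off the point $(0,0)$.
\end{definition}

If $H$ is solvable of derived length $d$, then $W(H)$ is solvable of derived length at most $d+2$.

For $f\in N$ and $x\in\Lambda$, the \emph{column} of $f$ over $x$ is $f(x,\cdot)\in H^\Z$. Let $\supp f\subset\Lambda$ be the set of points over which the column of $f$ is nontrivial. For $A\subset\T$ let $N_A=\{f\in N:\supp f\subset A\}$. Observe that
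$$\supp(sfs^{-1})=\supp f,\qquad \supp(t^mft^{-m})=\supp f+m\theta .$$
If $\supp f\subset A_1\cup\dots\cup A_r$, then by distributing the columns of $f$ we can write $f=h_1\cdots h_r$ with $\supp h_i\subset A_i\cap\supp f$.

By a \emph{window} we mean a nonempty set of the form $(D+a)\cap(D+b)$ with $a,b\in\Lambda$. Windows are open. Every open arc $(u,v)$ with $0<v-u<\frac12$ contains one. Indeed, choose $u<u'<v'<v$ such that $a=u'+\frac14$ and $b=v'-\frac14$ belong to $\Lambda$; then $(D+a)\cap(D+b)=(u',v')$. For the rest of the section we fix windows
$$J_k=(D+a_k)\cap(D+b_k)\subset\Big(\frac1{k+3},\frac1{k+2}\Big),\qquad k\in\w.$$
They are pairwise disjoint and converge to $0$. Since $\Lambda$ is dense, the translates of any one $J_k$ by elements of $\Lambda$ cover $\T$.

\begin{lemma}\label{code}
Let $f_k\in N_{J_k}$ for $k\in\w$. Then there is $g\in N$ such that $\supp g\subset\bigcup_k\supp f_k$ and
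$$f_k=[[g,s_{a_k}],s_{b_k}]\qquad\text{for all }k\in\w .$$
\end{lemma}

\begin{proof}
Define $\delta:H^\Z\to H^\Z$ by $(\delta u)(n)=u(n)u(n-1)^{-1}$. Then $\delta(1)=1$. The map $\delta$ is onto: to solve $\delta u=v$, put $u(0)=1$ and determine $u(n)$ recursively in both directions.

Let $g\in N$ and $a\in\Lambda$. The column of $[g,s_a]=g\cdot(g\circ s_a^{-1})^{-1}$ over $x$ equals $\delta(g(x,\cdot))$ if $x\in D+a$, and is trivial otherwise. Therefore the column of $[[g,s_{a_k}],s_{b_k}]$ over $x$ equals $\delta^2(g(x,\cdot))$ if $x\in J_k$, and is trivial otherwise.

For $x\in\supp f_k$ choose $g(x,\cdot)$ with $\delta^2(g(x,\cdot))=f_k(x,\cdot)$, and let all other columns of $g$ be trivial. As the $J_k$ are disjoint, $g$ is well defined and has the required properties.
\end{proof}

\begin{proposition}\label{bounded}
For every group $H$, the subgroup $N$ is strongly bounded in $W(H)$ and is contained in $W(H)'$. The group $W(H)$ has uncountable cofinality.
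\end{proposition}

\begin{proof}
For each $k$, finitely many $\Lambda$-translates of $J_k$ cover $\T$. Thus $N$ is the product of finitely many conjugates of $N_{J_k}$. By Lemma~\ref{code} the elements of $N_{J_k}$ are commutators, so $N\subset W(H)'$.

Suppose that a length function $\ell$ on $W(H)$ is unbounded on $N$. By the previous paragraph it is unbounded on every $N_{J_k}$. Pick $f_k\in N_{J_k}$ with
$$\ell(f_k)>k+4\ell(s_{a_k})+2\ell(s_{b_k}),$$
and let $g$ be given by Lemma~\ref{code}. Then $\ell(f_k)\le4\ell(g)+4\ell(s_{a_k})+2\ell(s_{b_k})$. Hence $4\ell(g)>k$ for all $k$, which is absurd.

Consequently, if $W(H)$ is the union of an increasing sequence of subgroups, then one of them contains $N$, $s$ and $t$, and so equals $W(H)$.
\end{proof}

To put countable sets into finitely generated subgroups we pass to a smaller base. Let $N_0$ consist of all $f\in N$ such that the closure of $\supp f$ in $\T$ is countable. This is a $Q$-invariant subgroup of $N$ containing $H$.

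\begin{lemma}\label{three}
For every countable $C\subset N_0$ there is $g\in N_0$ such that $C$ lies in the derived subgroup of $\la g,s,t\ra$.
\end{lemma}

\begin{proof}
We may assume that $C\neq\emptyset$ and $1\notin C$. Partition $\w$ into infinite sets $\Omega_f$, $f\in C$.

Fix $f\in C$ and enumerate the closure of $\supp f$, possibly with repetitions, as $\{x_k:k\in\Omega_f\}$. For $k\in\Omega_f$ choose $m_k\in\Z$ with $x_k+m_k\theta\in J_k$. The open sets $J_k-m_k\theta$, $k\in\Omega_f$, cover this compact closure, so finitely many of them do. Hence we can write $f=\prod_{k\in\Omega_f}h_k$, where all but finitely many factors are trivial and
$$\supp h_k\subset(J_k-m_k\theta)\cap\supp f.$$

Having done this for all $f\in C$, put $f_k=t^{m_k}h_kt^{-m_k}\in N_{J_k}\cap N_0$ for $k\in\w$, and let $g$ be given by Lemma~\ref{code}. The derived subgroup of $\la g,s,t\ra$ contains all $f_k$, hence all $h_k$, and hence $C$. Since the windows $J_k$ converge to $0$, we have
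$$\overline{\supp g}\subset\{0\}\cup\bigcup_{k\in\w}\overline{\supp f_k}.$$
The right-hand side is countable, so $g\in N_0$.
\end{proof}

\begin{proposition}\label{small}
Let $H$ be a group of uncountable cardinality $\kappa=\cf([\kappa]^\w)$. Then $W(H)$ has a subgroup $G\supset H\cup Q$ of cardinality $\kappa$ such that $G\cap N\subset G'$ and every countable subset of $G$ lies in a $3$-generated subgroup of $G$. In particular, $G$ has uncountable cofinality.
\end{proposition}

\begin{proof}
We build an increasing chain $\la P_\alpha:\alpha<\w_1\ra$ of subgroups of $N_0Q$, each of cardinality $\kappa$. Let $P_0=\la H,Q\ra$, and take unions at limit stages. Given $P_\alpha$, note that $P_\alpha\cap N$ is a subset of $N_0$ of size $\kappa$, and fix a cofinal family of $\kappa$ many countable subsets of it. For each member $C$ of this family take $g_C\in N_0$ from Lemma~\ref{three}. Let $P_{\alpha+1}$ be generated by $P_\alpha$ and these elements $g_C$.

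The group $G=\bigcup_{\alpha<\w_1}P_\alpha$ has cardinality $\kappa$. Any countable subset of $G\cap N$ lies in some $P_\alpha$, and therefore in $\la g,s,t\ra'$ for some $g\in G$. Since $G=(G\cap N)Q$, both required properties follow.

If $G$ were the union of an increasing sequence of proper subgroups $G_n$, we could pick $g_n\in G\setminus G_n$. A finitely generated subgroup containing all the $g_n$ would then lie in no $G_n$, which is impossible.
\end{proof}

Property (FA) costs one more step in the derived series.

\begin{proposition}\label{fa}
Let $H$ be solvable, and let $G\supset Q$ be a subgroup of $W(H)$ of uncountable cofinality with $G\cap N\subset G'$. Then the wreath product $G^3\rtimes\Z/3\Z$ has a subgroup $\Gamma$ with property \textup{(FA)} which contains $(G\cap N)^3$ and a copy of $G$. Moreover, $\Gamma$ is generated by $(G\cap N)^3$ and three further elements.
\end{proposition}

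\begin{proof}
Since $D=-D$, conjugation by the involution $(x,n)\mapsto(-x,-n)$ of $X$ sends $s$ to $s^{-1}$ and $t$ to $t^{-1}$. It thus induces an automorphism of $Q$. Let $\varphi:G\to Q\subset G$ be the projection onto $Q$ followed by this automorphism. Then
$$e:G\to G^3,\qquad e(g)=(g,\varphi(g),1),$$
is an injective homomorphism. Let $c$ be the generator of $\Z/3\Z$ with $c(g_0,g_1,g_2)c^{-1}=(g_2,g_0,g_1)$, and put $\Gamma=\la e(G),c\ra$.

For $f\in G\cap N$ we have $e(f)=(f,1,1)$. So $\Gamma$ contains $(G\cap N)^3$, and it is generated by $e(G\cap N)$ together with $e(s)$, $e(t)$ and $c$. Being generated by a copy of $G$ and one more element, $\Gamma$ has uncountable cofinality.

For $q\in\{s,t\}$ we compute
$$e(q)\cdot ce(q)c^{-1}\cdot c^2e(q)c^{-2}=(q,q^{-1},1)(1,q,q^{-1})(q^{-1},1,q)=1 .$$
Thus $e(s)^3,e(t)^3\in\Gamma'$. Also $c^3=1$ and $e(G\cap N)\subset\Gamma'$. It follows that $\Gamma/\Gamma'$ is a finite $3$-group, so $\Gamma$ maps neither onto $\Z$ nor onto $\Z/2\Z$.

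A nontrivial amalgam $A*_CB$ contains a nonabelian free subgroup unless $C$ has index $2$ in both factors, and in that case it maps onto $\Z/2\Z$. Hence the solvable group $\Gamma$ is not a nontrivial amalgam. By Serre's theorem quoted in the Introduction, $\Gamma$ has property (FA).
\end{proof}

We now turn to the restrictions. We use three standard facts (see \cite[\S3]{La99}): every module embeds into an injective one; products of injective modules are injective; and an $R$-module $S$ is injective provided that every homomorphism from a left ideal into $S$ extends to $R$ (Baer's criterion). The case $\mu=\kappa=\w$ of the next lemma amounts to the result of Rentschler \cite{Re69} on Noetherian rings mentioned above.

\begin{lemma}\label{module}
Let $\mu$ and $\kappa$ be infinite cardinals with $\mu$ regular. Let $R$ be a ring in which every left ideal is generated by fewer than $\mu$ elements, and let $M$ be an $R$-module not generated by fewer than $\kappa$ elements. Then there are proper submodules $M_\alpha$, $\alpha<\kappa$, such that $|\{\alpha:x\notin M_\alpha\}|<\mu$ for each $x\in M$.
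\end{lemma}

\begin{proof}
Recursively choose $x_\alpha\in M\setminus P_\alpha$ for $\alpha<\kappa$, where $P_\gamma=\sum_{\alpha<\gamma}Rx_\alpha$ for $\gamma\le\kappa$. Let $E_\alpha$ be an injective module containing $P_{\alpha+1}/P_\alpha$. For $\gamma\le\kappa$ let $S_\gamma$ consist of those elements of $\prod_{\alpha<\kappa}E_\alpha$ whose support is a subset of $\gamma$ of size less than $\mu$.

Each $S_\gamma$ is injective. Indeed, by the regularity of $\mu$, a homomorphism from a left ideal into $S_\gamma$ takes its values in $\prod_{\alpha\in A}E_\alpha$ for some $A\subset\gamma$ with $|A|<\mu$. This product is an injective submodule of $S_\gamma$, so the homomorphism extends to $R$.

We construct homomorphisms $\psi_\gamma:P_\gamma\to S_\gamma$ for $\gamma\le\kappa$, each extending the previous ones. Start with $\psi_0=0$ and take unions at limits. Given $\psi_\gamma$, extend it to a homomorphism $P_{\gamma+1}\to S_\gamma$. Then add to this extension the quotient map $P_{\gamma+1}\to P_{\gamma+1}/P_\gamma\subset E_\gamma$, placed in the coordinate $\gamma$. The resulting map $\psi_{\gamma+1}$ extends $\psi_\gamma$, and the $\gamma$-th coordinate of $\psi_{\gamma+1}(x_\gamma)$ is nonzero.

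Finally extend $\psi_\kappa$ to $\psi:M\to S_\kappa$, and let $M_\alpha$ be the kernel of the $\alpha$-th coordinate of $\psi$. Then $x_\alpha\notin M_\alpha$, and $\{\alpha:x\notin M_\alpha\}$ is the support of $\psi(x)$.
\end{proof}

\begin{proposition}\label{family}
Let $\mu$ and $\kappa$ be infinite cardinals with $\mu$ regular. Let $G=LM$, where $L$ is a subgroup and $M$ is an abelian normal subgroup of $G$. Assume that every left ideal of $\Z[G/M]$ is generated by fewer than $\mu$ elements, and that $G$ is not generated by $L$ together with fewer than $\kappa$ elements. Then there are proper subgroups $G_\alpha$, $\alpha<\kappa$, such that $|\{\alpha:g\notin G_\alpha\}|<\mu$ for each $g\in G$.
\end{proposition}

\begin{proof}
The subgroup $L\cap M$ is normalized by $L$ and by $M$, so $M/(L\cap M)$ is a $\Z[G/M]$-module under conjugation. Lifts of any set of module generators, together with $L$, generate $G$. Thus Lemma~\ref{module} applies to this module. Let $M_\alpha\subset M$ be the preimages of the submodules it provides. They are normal in $G$, so $G_\alpha=LM_\alpha$ is a subgroup. It is proper because $G_\alpha\cap M=(L\cap M)M_\alpha=M_\alpha\ne M$. If $g=lx$ with $l\in L$ and $x\in M$, then $g\in G_\alpha$ whenever $x\in M_\alpha$.
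\end{proof}

\begin{corollary}\label{low}
Let $G$ be a group of uncountable cofinality.
\begin{itemize}
\item[$(1)$] If $G/G^{(i)}$ is polycyclic, then $G/G^{(i+1)}$ is finitely generated.
\item[$(2)$] $G/G''$ is finitely generated. If $G$ has property \textup{(FA)}, then so is $G/G'''$.
\item[$(3)$] If $G$ is solvable and locally finite, then it is finite.
\end{itemize}
\end{corollary}

\begin{proof}
(1) Uncountable cofinality passes to quotients, so we may assume that $M=G^{(i)}$ is abelian. Take a finitely generated $L$ with $G=LM$. By a theorem of Hall \cite{Ha54}, the integral group ring of a polycyclic group is Noetherian. If $G$ were not finitely generated, Proposition~\ref{family} would apply with $\mu=\kappa=\w$. The proper subgroups $\bigcap_{m\ge n}G_m$, $n\in\w$, would then form an increasing sequence covering $G$.

(2) Apply (1) with $i=0$ and then with $i=1$. If $G$ has property (FA), then the finitely generated abelian group $G/G'$ does not map onto $\Z$, and so is finite. Then $G'/G''$ has finite index in $G/G''$ and is finitely generated. Hence $G/G''$ is polycyclic, and (1) applies with $i=2$.

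(3) By (1) and induction, every $G/G^{(i)}$ is finite.
\end{proof}

\begin{corollary}\label{solv}
Let $G$ be a solvable group and $\w<\kappa\le|G|$. Then there are $i\in\w$ and proper subgroups $G_\alpha$, $\alpha<\kappa$, such that $\lambda=\max\{|G/G^{(i)}|,\w\}$ is less than $\kappa$ and $|\{\alpha:g\notin G_\alpha\}|\le\lambda$ for each $g\in G$.
\end{corollary}

\begin{proof}
Let $i$ be the largest number with $|G/G^{(i)}|<\kappa$. It is enough to find the subgroups in $G/G^{(i+1)}$, which has cardinality at least $\kappa$. So assume that $M=G^{(i)}$ is abelian. Choose a subgroup $L$ with $G=LM$ and $|L|\le\lambda$. Together with fewer than $\kappa$ elements, $L$ generates a subgroup of size less than $\kappa$. Since $|\Z[G/M]|=\lambda$, Proposition~\ref{family} applies with $\mu=\lambda^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{card}]
$(3)\Rightarrow(2)$. Let $H$ be solvable of derived length $d\ge1$, with $|H|\le\kappa$. After taking the direct product with an abelian group of size $\kappa$, we may assume that $|H|=\kappa$. Proposition~\ref{small} gives an overgroup $G$ of derived length at most $d+2$. Proposition~\ref{fa}, applied to $G$, gives an overgroup $\Gamma$ of derived length at most $d+3$. Both have cardinality $\kappa$ and are as required.

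The implication $(2)\Rightarrow(1)$ is trivial.

$(1)\Rightarrow(3)$. We argue by induction on $\kappa$. Let $G$ be as in (1), and take $i$, $\lambda$ and the $\kappa$ many subgroups from Corollary~\ref{solv}. The group $G/G^{(i)}$ has uncountable cofinality, so by the induction hypothesis either $\lambda=\w$ or $\cf([\lambda]^\w)=\lambda$. In both cases every set of size at most $\lambda$ has a cofinal family of at most $\lambda$ countable subsets.

Reindex the subgroups by finite sequences of ordinals, as $G_\sigma$ for $\sigma\in\kappa^{<\w}$. For $g\in G$ put
$$A_g=\bigcup\{\mathrm{ran}(\sigma):g\notin G_\sigma\}\subset\kappa.$$
Then $|A_g|\le\lambda$. Let $x:\w\to\kappa$ be arbitrary. The proper subgroups $\bigcap_{m\ge n}G_{x\uhr m}$, $n\in\w$, form an increasing sequence, and therefore do not cover $G$. So some $g\in G$ lies outside $G_{x\uhr m}$ for infinitely many $m$, and then $\mathrm{ran}(x)\subset A_g$.

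Thus every countable subset of $\kappa$ is contained in some $A_g$. Choosing a cofinal family of at most $\lambda$ countable subsets in each $A_g$, we obtain $\cf([\kappa]^\w)\le\kappa\cdot\lambda=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For a nontrivial group $H$, the cardinal $\kappa=|H|^\w$ is uncountable and satisfies $\kappa^\w=\kappa$. Hence (1) and (2) follow from Theorem~\ref{card}.

For (3), fix a finite solvable group $F$ of derived length $d$. Let $H$ be the restricted direct product of $\w_1$ copies of $F$, with canonical embeddings $\iota_\alpha:F\to H$. Let $G\supset H$ be a solvable group of uncountable cofinality. Put $j=3$ if $G$ has property (FA), and $j=2$ otherwise. By Corollary~\ref{low}(2) the group $G/G^{(j)}$ is countable, so there are only countably many homomorphisms from $F$ into it. Hence for some $\alpha\ne\beta$ we have
$$\iota_\alpha(x)\iota_\beta(x)^{-1}\in G^{(j)}\qquad\text{for all }x\in F.$$
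The projection to the $\alpha$-th coordinate therefore maps $H\cap G^{(j)}$ onto $F$. So $G^{(j)}$ has derived length at least $d$, and $G$ has derived length at least $d+j$. As property (FA) implies uncountable cofinality, this proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{top}]
Let $H$ be a Polish solvable group. With the product topology $N=H^X$ is Polish, and the countable group $Q$ acts on it by topological automorphisms. Declaring $N$ open makes $W(H)$ a Polish group in which $H$ is closed. It has uncountable cofinality by Proposition~\ref{bounded}.

Now let $H=\Z/2\Z$. Then $N$ is compact and uncountable, so $W(H)$ is locally compact, second countable, and generated by the compact set $N\cup\{s,t\}$. By Proposition~\ref{bounded} we may apply Proposition~\ref{fa} to $G=W(H)$. The resulting group $\Gamma$ contains $N^3$, so it is an open subgroup of $W(H)^3\rtimes\Z/3\Z$. It is compactly generated and has property (FA). The derived lengths of $W(H)$ and $\Gamma$ are at most $3$ and $4$, respectively, and Corollary~\ref{low}(2) shows that they are not smaller.
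\end{proof}

\begin{proof}[Proof of Theorem~\ref{spec}]
Take $\lambda$ and $\la G_\alpha:\alpha<\kappa\ra$ from Corollary~\ref{solv}. The proper subgroups $\bigcap_{\alpha\ge\beta}G_\alpha$, $\beta<\kappa$, form an increasing chain. It covers $G$ because $\lambda<\kappa$ and $\kappa$ is regular. In particular the chain is not eventually constant, so by regularity it has a strictly increasing cofinal subchain of length $\kappa$.
\end{proof}

\section{Appendix}

Here we prove Theorem~\ref{power}. The diagonal argument below is the one which Cornulier applies to the Boolean ring of subsets of $I$ in \cite[Proposition~4.4]{Co06}. Our observation is that it needs only a single intersection, and a single intersection can be computed by a commutator even in a nilpotent group.

For $a\in F$ and $A\subset I$, let $a_A\in F^I$ be equal to $a$ on $A$ and to $1$ elsewhere.

\begin{proposition}\label{comm}
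Let $F$ be a group, $a,b\in F$, and $z=[a,b]$. Then $\{z_A:A\subset I\}$ is strongly bounded in $F^I$.
\end{proposition}

\begin{proof}
Let $\ell$ be a length function on $F^I$, and put $\nu(A)=\ell(z_A)$. For disjoint $A$ and $B$ we have $z_{A\cup B}=z_Az_B$, whence
$$|\nu(A)-\nu(B)|\le\nu(A\cup B)\le\nu(A)+\nu(B).$$
Call $B\subset I$ \emph{large} if $\nu$ is unbounded on the subsets of $B$. If a large set is split into two parts, then one of them is large.

Suppose that $B_0=I$ is large. Given a large $B_n$, pick $E\subset B_n$ with $\nu(E)>n+\nu(B_n)$. Then also $\nu(B_n\setminus E)>n$. Let $B_{n+1}$ be a large one of the sets $E$ and $B_n\setminus E$, and let $C_n$ be the other. The sets $C_n$ are pairwise disjoint and $\nu(C_n)>n$.

Partition $\w$ into infinite sets $\Omega_j$, $j\in\w$, and let $D_j=\bigcup_{n\in\Omega_j}C_n$. Choose $n_j\in\Omega_j$ with $n_j\ge j+2\ell(b_{D_j})$, and put $A=\bigcup_jC_{n_j}$. Since $A\cap D_j=C_{n_j}$, we have $[a_A,b_{D_j}]=z_{C_{n_j}}$. Therefore
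$$j+2\ell(b_{D_j})\le n_j<\nu(C_{n_j})\le2\ell(a_A)+2\ell(b_{D_j})$$
for all $j$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{power}]
Every $y\in F'$ is a product of commutators, and $y\mapsto y_A$ is a homomorphism for each $A$. So $\{y_A:A\subset I\}$ is strongly bounded by Proposition~\ref{comm}. Every $f\in(F')^I$ is the product of the $|F'|$ elements $y_{A(y)}$, $y\in F'$, where $A(y)=\{i\in I:f(i)=y\}$. Hence $(F')^I$ is strongly bounded in $F^I$.

Conversely, suppose that $K\not\subset F'$. Then the image of $K^I$ in the abelian group $(F/F')^I$ contains a copy of $\bigoplus_{n\in\w}\Z/p\Z$ for some prime $p$. The coordinatewise embedding of this copy into the divisible group $\bigoplus_{n\in\w}\mathbb Q/\Z$ extends to a homomorphism defined on $(F/F')^I$. Counting the nonzero coordinates of the image gives a length function on $F^I$ which is unbounded on $K^I$.
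\end{proof}

\end{document}
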